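\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Birkhoff's theorem in symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every doubly stochastic matrix, finite or infinite, lies within $16/\sqrt N$, in the operator norm of $\ell_2$, of an average of $N$ permutation matrices carried by its support. We prove this and determine, for each fully symmetric Banach sequence space $E$, which doubly stochastic matrices belong to the norm-closed convex hull of the permutation operators on $E$. All of them do if and only if $E$ has nontrivial Boyd indices. This answers Birkhoff's Problem 111 for these norms. We also treat the strong operator topology, and show that the norm theorem fails in every fully symmetric function space on $(0,1)$.
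\end{abstract}

\maketitle

\section{Introduction}

Let $E$ be a fully symmetric Banach sequence space and let $\xi\in E$ (the terminology is explained in \S\ref{prelim}). By the theorem of Calder\'on and Mitjagin \cite{Cal,Mit}, the images of $\xi$ under the operators which contract both $\ell_1$ and $\ell_\infty$ are exactly the sequences $\eta\preceq\xi$. They form the {\it orbit} $\Omega(\xi)$. Write $\mathcal Q_E(\xi)$ for the closed convex hull in $E$ of $\{\eta:\ \eta^*\le\xi^*\}$. The question whether these two sets agree goes back to Braverman and Mekler \cite{BM}. For spaces on $(0,1)$ they obtained a positive answer when the dilations satisfy
\begin{equation}\label{BMcond}
\lim_{m\to\infty}m^{-1}\|\sigma_m\|_{E\to E}=0.
\end{equation}
Following \cite{SZ}, Kalton, Sukochev and Zanin \cite[Theorem 4.5]{KSZ} proved that if $E$ has a Fatou norm and is not contained in $\ell_1$, then $\Omega(\xi)=\mathcal Q_E(\xi)$ if and only if
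\begin{equation}\label{KSZcond}
\lim_{m\to\infty}m^{-1}\|\sigma_m\xi\|_E=0.
\end{equation}

These results deal with one vector at a time. In finite dimensions they come from a theorem about the operators themselves, Birkhoff's theorem that a doubly stochastic matrix is a convex combination of permutation matrices. Birkhoff's Problem 111 \cite{Bir} asks for an extension of that theorem to infinite matrices. Let $\mathcal P$ be the convex hull of the infinite permutation matrices, and let $\mathcal P_E$ be its closure in the operator norm of $E$. We ask which doubly stochastic matrices belong to $\mathcal P_E$.

Isbell \cite{Isb} showed that $\mathcal P$ is not dense in the doubly stochastic matrices for the line-sum norm, that is, for the maximum of the operator norms on $\ell_1$ and $\ell_\infty$. The positive results known to us use much weaker notions of convergence. Rattray and Peck \cite{RP} and Kendall \cite{Ken} proved density in topologies which examine finitely many rows and columns at a time. R\'ev\'esz \cite{Rev} represented every doubly stochastic matrix as the mean of a random permutation. See also \cite{Saf,Gou}. For an operator norm one needs a form of Birkhoff's theorem in which the number of permutations does not grow with the dimension. Independent sampling does not give this, since it loses a logarithm of the dimension.

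Our main result, Theorem \ref{Main1}, is such a theorem. For every doubly stochastic matrix $A$, finite or infinite, and every $N$, there are permutation matrices $P_1,\dots,P_N$, each vanishing wherever $A$ does, with
\begin{equation}\label{intro}
\Big\|A-\frac1N\sum_{k=1}^NP_k\Big\|_{\ell_2\to\ell_2}\le\frac{16}{\sqrt N}.
\end{equation}
The order in $N$ is optimal. With a larger constant, a single sequence $(P_k)_{k=1}^\infty$ serves for all $N$. Thus $A$ is the Ces\`aro limit in norm of a sequence of permutation matrices carried by its support.

In Theorem \ref{Main2} we deduce a necessary and sufficient condition for $A\in\mathcal P_E$, valid for every $A$ and every $E$. All doubly stochastic matrices lie in $\mathcal P_E$ precisely when \eqref{BMcond} and the dual condition $\|\sigma_{1/m}\|_{E\to E}\to0$ both hold (Theorem \ref{Main3}). In particular Birkhoff's theorem is true in the operator norm of $\ell_p$ exactly for $1<p<\infty$. Theorem \ref{Main4} gives the exponent in the rate of approximation. Theorem \ref{Main5} shows that \eqref{KSZcond} is the corresponding condition for the strong operator topology.

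The proof of \eqref{intro} consists in rounding $NA$ to an integer matrix with the same row and column sums. The closest earlier work is that of Marcus, Spielman and Srivastava on the signing problem of Bilu and Linial \cite{BL,MSS1} and on the Kadison--Singer problem \cite{MSS2}. Its extension in \cite{KLS} gives, for finite matrices, a rounding with error $O(\sqrt N)$, but the row and column sums may also move by $O(\sqrt N)$. One can repair them by changing further entries, possibly outside the support. This is another route to the order of magnitude in \eqref{intro}, but it gives neither the assertion about supports nor the single sequence. Sparsification with exact degrees, but with arbitrary weights and a bound on the average degree only, is in \cite{LWZ}.

Our rounding argument is elementary and does not use interlacing polynomials. It borrows the resolvent barrier from \cite{BSS} and the discarding of vertices of small degree from \cite{BF}. The resolvent is corrected by a variance term, as in Lehner's formula \cite{Leh}. Moving in a subspace on which the second derivative of a potential is small is standard in discrepancy theory (see e.g.\ \cite{LWZ}). We believe that potentials of Lehner's type have also been used in recent algorithmic work on the Kadison--Singer problem, and we claim no novelty for this general strategy.

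The last section shows that the phenomenon is special to sequence spaces. On $(0,1)$ there is one doubly stochastic operator which stays at distance at least $3/8$ from all averages of measure-preserving transformations, in every fully symmetric function space.

\section{Preliminaries}\label{prelim}

All scalars are real. For a bounded sequence $\xi$ we denote by $\xi^*$ the decreasing rearrangement of $|\xi|$. Regarding $\xi^*$ as a step function on $(0,\infty)$, we put
$$K(t,\xi)=\int_0^t\xi^*(s)\,ds=\inf\{\|\xi'\|_1+t\|\xi''\|_\infty:\ \xi=\xi'+\xi''\}.$$
The relation $\eta\preceq\xi$ means that $K(n,\eta)\le K(n,\xi)$ for all $n\in\mathbb N$. A nonzero Banach space $E$ of bounded sequences is {\it fully symmetric} if $\eta\preceq\xi\in E$ implies $\eta\in E$ and $\|\eta\|_E\le\|\xi\|_E$. It has a {\it Fatou norm} if $0\le\xi^{(n)}\uparrow\xi\in E$ implies $\|\xi^{(n)}\|_E\to\|\xi\|_E$. Until \S\ref{analog}, $E$ is a fully symmetric sequence space. A Fatou norm is assumed only in Theorem \ref{Main5}.

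A {\it line} of a matrix is a row or a column. A nonnegative matrix is {\it doubly stochastic} if every line sum is $1$, and {\it doubly substochastic} if every line sum is at most $1$. A matrix is {\it locally finite} if each line has finitely many nonzero entries. We write $\|R\|_E$ and $\|R\|_p$ for the norms of a matrix $R$ as an operator on $E$ and on $\ell_p$. Thus $\|R\|_1$ and $\|R\|_\infty$ are the suprema of the absolute column sums and row sums respectively, and
\begin{equation}\label{schur}
\|R\|_2^2\le\|R\|_1\|R\|_\infty.
\end{equation}

The dilation $\sigma_m$ repeats each coordinate $m$ times. The transpose of $m^{-1}\sigma_m$ is denoted by $\sigma_{1/m}$; it replaces each successive block of $m$ coordinates by a single coordinate, their mean. Set
$$\alpha_m=m^{-1}\|\sigma_m\|_E,\qquad\beta_m=\|\sigma_{1/m}\|_E.$$

\begin{lem}\label{lines}
If $\|R\|_1\le1$ and $\|R\|_\infty\le1/m$, then $R\xi\preceq m^{-1}\sigma_m\xi$, and so $\|R\|_E\le\alpha_m$. If $\|R\|_1\le1/m$ and $\|R\|_\infty\le1$, then $R\xi\preceq\sigma_{1/m}\xi^*$, and so $\|R\|_E\le\beta_m$.
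\end{lem}

\begin{proof}
In the first case $K(n,R\xi)\le K(n/m,\xi)=K(n,m^{-1}\sigma_m\xi)$. In the second case $K(n,R\xi)\le m^{-1}K(mn,\xi)=K(n,\sigma_{1/m}\xi^*)$.
\end{proof}

In particular $\|R\|_E\le\max(\|R\|_1,\|R\|_\infty)$, and the sequences $(\alpha_m)$ and $(\beta_m)$ are nonincreasing with $\alpha_1=\beta_1=1$. They are also submultiplicative. The {\it Boyd indices} $p_E$ and $q_E$ are defined by
$$\alpha_m=m^{-(1-1/p_E)+o(1)},\qquad\beta_m=m^{-1/q_E+o(1)}.$$
By submultiplicativity, $p_E=1$ forces $\alpha_m=1$ for all $m$, and $q_E=\infty$ forces $\beta_m=1$ for all $m$. Condition \eqref{BMcond} says that $p_E>1$. Let
$$\theta_E=\min(1-1/p_E,\ 1/q_E).$$
Since $\sigma_{1/m}\sigma_m$ is the identity, $m\alpha_m\beta_m\ge1$, and hence $\theta_E\le1/2$.

The next lemma is a version of Boyd's interpolation theorem \cite{Boyd}. We prove it because no Fatou hypothesis is available.

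\begin{lem}\label{boyd}
Let $0<\theta<\theta_E$. There is a constant $C$ such that $\|R\|_E\le C\|R\|_2^{2\theta}$ whenever $\|R\|_1,\|R\|_\infty\le2$.
\end{lem}

\begin{proof}
As $\beta_m\to0$, the constant sequence $1$ is not in $E$, so $E\subset c_0$. Any $\xi\in E$ is therefore the sum of a uniformly convergent series $\sum_j(\xi_j^*-\xi_{j+1}^*)\zeta_j$, where $\|\zeta_j\|_\infty\le1$ and $\zeta_j$ has at most $j$ nonzero coordinates. Put $\epsilon=\|R\|_2$ and $c_k=2\min(1,2^{k/2}\epsilon)$. Then
\begin{align*}
K(n,R\zeta_j)&\le\min(2j,2n,\epsilon\sqrt{jn})\\
&\le\sum_{k=0}^\infty c_k\big(\min(j,2^{-k}n)+\min(2^{-k}j,n)\big).
\end{align*}
For the second inequality it is enough to take the term with $2^k\le\max(j/n,n/j)<2^{k+1}$. Multiplying by $\xi_j^*-\xi_{j+1}^*$ and summing over $j$, we obtain
$$R\xi\preceq\sum_{k=0}^\infty c_k\big(2^{-k}\sigma_{2^k}\xi^*+\sigma_{2^{-k}}\xi^*\big).$$
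Now $c_k\le2\cdot2^{k\theta}\epsilon^{2\theta}$, and $\sum_k2^{k\theta}(\alpha_{2^k}+\beta_{2^k})<\infty$.
\end{proof}

Let $A$ be a nonnegative matrix with finite line sums. An integer matrix $B$ is a {\it rounding} of $A$ if every entry and every line sum of $B$ differs by less than $1$ from the corresponding quantity for $A$. A rounding is nonnegative, vanishes wherever $A$ does, and keeps every line sum which is already an integer.

A family of sets is {\it laminar} if any two of its members are disjoint or nested. The incidence matrix of the union of two laminar families is totally unimodular \cite[Theorem 41.11]{Sch}. We use this classical fact in the following form.

\begin{lem}\label{TU}
Let $\mathcal F$ be the union of two laminar families of subsets of a finite set $S$. Every $x\in\mathbb R^S$ is a convex combination of vectors $b\in\mathbb Z^S$ such that $|\sum_{e\in F}(b_e-x_e)|<1$ whenever $F\in\mathcal F$ or $F$ is a singleton. In particular a finite nonnegative matrix is a convex combination of its roundings.
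\end{lem}

To pass from finite to infinite matrices we use the probabilistic viewpoint of \cite{Rev}.

\begin{lem}\label{locfin}
Let $A=(a_{ij})$ be an infinite nonnegative matrix whose line sums are integers not exceeding $N$, and let $\epsilon>0$. There is a locally finite matrix $A'$ with the same line sums such that $\lfloor a_{ij}\rfloor\le a'_{ij}\le\lceil a_{ij}\rceil$ and $\|A-A'\|_1,\|A-A'\|_\infty\le\epsilon$.
\end{lem}

\begin{proof}
The matrix $(\lfloor a_{ij}\rfloor)$ is locally finite, so we may subtract it and assume $a_{ij}<1$. Let $\mathcal K$ be the set of $0$--$1$ matrices which vanish wherever $A$ does and whose line sums do not exceed those of $A$. It is compact for entrywise convergence. By Lemma \ref{TU} each finite corner of $A$, extended by zeros, is a convex combination of members of $\mathcal K$. Taking a weak$^*$ limit, we find a random matrix $B\in\mathcal K$ with mean $A$. Each line sum of $B$ is bounded above by its own mean, so $B$ has almost surely the same line sums as $A$.

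Enumerate the lines, and let $0<\delta<1$. In the $k$th line choose a finite set of positions outside which the entries of $A$ have sum less than $2^{-k}\delta$. With probability $\lambda>1-\delta$, every line of $B$ vanishes outside its chosen set. Let $A'$ be the conditional mean of $B$ on this event. It is locally finite and has the required entries and line sums. Moreover $A=\lambda A'+(1-\lambda)A''$, where $A''\ge0$ has the same line sums as $A$. Hence the absolute line sums of $A-A'$ are at most $2N\delta$.
\end{proof}

\section{Approximation by integer matrices}

Everything that follows depends on the next proposition. The size of the matrix does not appear in the estimate.

\begin{prop}\label{finite}
Let $N\in\mathbb N$, and let $A$ be a finite nonnegative matrix with line sums at most $N$. Then $A$ has a rounding $B$ with
$$\|A-B\|_2\le(2\sqrt{10}+2\sqrt{22})\sqrt N.$$
\end{prop}

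\begin{proof}
After subtracting integer parts we may assume that all entries are less than $1$. Let $V$ be the set of lines and $\Gamma$ the set of positions of the nonzero entries. We view $\Gamma$ as the edge set of a bipartite graph on $V$, a position joining its row to its column. Vectors in $\mathbb R^\Gamma$ are identified with matrices vanishing off $\Gamma$, and we write $a=(a_e)$ for $A$. For $y\in\mathbb R^\Gamma$ define symmetric $V\times V$ matrices by
$$\widehat y=\begin{pmatrix}0&y\\ y^t&0\end{pmatrix},\qquad D(y)=\diag\Big(\sum_{e\ni u}y_e^2\Big)_{u\in V}.$$
The largest eigenvalue of $\widehat y$ is the operator norm $\|y\|_2$.

Let $\mathcal X$ be the set of $x\in[0,1]^\Gamma$ with the same line sums as $a$. Put $\tau=\sqrt{10N}$, and for $x\in\mathcal X$ set
$$z=\frac{x-a}{\tau},\qquad M(x)=I+5D(z)-\widehat z.$$
Since $\sum_{e\ni u}(x_e-a_e)^2\le\sum_{e\ni u}(x_e+a_e)\le2N$, we have $5D(z)\le I$. Consequently
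\begin{equation}\label{posdef}
M(x)\text{ positive definite}\quad\Longrightarrow\quad\|x-a\|_2\le2\sqrt{10N}.
\end{equation}
We shall move $x$ until most of its coordinates are integers, keeping $M(x)$ positive definite.

Fix $s\in\mathbb N$ with $|V|^{1/s}\le6/5$. For $F\subset\Gamma$ let $V(F)$ be the set of endpoints of the edges in $F$. Let $\mathcal X_F$ consist of those $x\in\mathcal X$ for which $M(x)$ is positive definite and its inverse $G(x)$ satisfies
$$\Phi_F(x):=\sum_{u\in V(F)}\big(G(x)_{uu}\big)^s\le|V|.$$
Then $a\in\mathcal X_\Gamma$, because $M(a)=I$. Also $\mathcal X_F\subset\mathcal X_{F'}$ when $F'\subset F$, and
\begin{equation}\label{diagbound}
G(x)_{uu}\le6/5,\qquad x\in\mathcal X_F,\ u\in V(F).
\end{equation}

\begin{lem}\label{crucial}
Suppose $F\ne\emptyset$ and every vertex in $V(F)$ lies on at least $12$ edges of $F$. For each $x\in\mathcal X_F$ there is $x'\in\mathcal X_F$ which agrees with $x$ off $F$ and has $x'_e\in\{0,1\}$ for some $e\in F$.
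\end{lem}

\begin{proof}
Write $W=V(F)$, and let $\mathcal Y$ be the set of $x'\in\mathcal X_F$ agreeing with $x$ off $F$. We first check that $\mathcal Y$ is compact. The principal submatrix $M_0$ of $M(x')$ indexed by $V\setminus W$ is the same for all $x'\in\mathcal Y$. Jacobi's identity for complementary minors, Hadamard's inequality and \eqref{diagbound} give
$$\det M(x')=\frac{\det M_0}{\det\big(G(x')_{uv}\big)_{u,v\in W}}\ge(5/6)^{|W|}\det M_0>0,$$
an empty determinant being $1$. So $M$ remains positive definite on the closure of $\mathcal Y$. Hence $\Phi_F$ is continuous there, and $\mathcal Y$ is closed.

Let $x'$ minimize $\Phi_F$ on $\mathcal Y$, and suppose that $0<x'_e<1$ for all $e\in F$. Write $z=(x'-a)/\tau$ and $G=G(x')$. Let $Y$ be the space of $y\in\mathbb R^F$ such that, for every $u\in W$,
\begin{equation}\label{constraints}
\sum_{e\ni u}y_e=0,\qquad\sum_{e\ni u}z_ey_e=0,\qquad(G\widehat yG)_{uu}=0.
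\end{equation}
The hypothesis on $F$ gives $12|W|\le2|F|$, so
\begin{equation}\label{dim}
\dim Y\ge|F|-3|W|\ge|F|/2.
\end{equation}

Take $y\in Y$ and a small real number $h$. By the first condition in \eqref{constraints}, $x'+h\tau y\in\mathcal X$. By the second,
$$M(x'+h\tau y)=M(x')-h\widehat y+5h^2D(y).$$
This matrix is positive definite, with inverse
$$G+hG\widehat yG+h^2\big(G\widehat yG\widehat yG-5GD(y)G\big)+O(h^3).$$
Let $Q$ be the diagonal matrix with entries $s(G_{uu})^{s-1}$ for $u\in W$ and $0$ elsewhere, and put $H=GQG$. The third condition in \eqref{constraints} now yields
\begin{equation}\label{expansion}
\Phi_F(x'+h\tau y)=\Phi_F(x')+h^2\big(q(y)-5q_0(y)\big)+O(h^3),
\end{equation}
where
$$q(y)=\tr(H\widehat yG\widehat y),\qquad q_0(y)=\tr(HD(y))=\sum_{e=uv\in F}(H_{uu}+H_{vv})y_e^2.$$

The matrix $H$ is positive semidefinite and $H_{uu}>0$ for $u\in W$. Thus, as quadratic forms on $\mathbb R^F$, $q$ is positive semidefinite and $q_0$ is positive definite. The coordinate vectors $\delta_e$ are orthogonal for $q_0$. If $e=uv\in F$, then $2|H_{uv}|\le H_{uu}+H_{vv}$, and $|G_{uv}|\le6/5$ by \eqref{diagbound}. Therefore
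$$q(\delta_e)=H_{uu}G_{vv}+H_{vv}G_{uu}+2H_{uv}G_{uv}\le\tfrac{12}5\,q_0(\delta_e).$$
The trace of $q$ with respect to the inner product $q_0$ is thus at most $\frac{12}5|F|$. Since $q\ge0$, the same is true of its restriction to $Y$. By \eqref{dim} there is a nonzero $y\in Y$ with $q(y)\le\frac{24}5q_0(y)$. For this $y$ and small $h\ne0$, \eqref{expansion} gives $\Phi_F(x'+h\tau y)<\Phi_F(x')$. So $x'+h\tau y\in\mathcal Y$, and we have contradicted the choice of $x'$.
\end{proof}

We return to the proposition. Call a pair $(x,F)$ {\it admissible} if $x\in\mathcal X_F$ and each edge $e\notin F$ with $0<x_e<1$ can be assigned to one of its endpoints outside $V(F)$, in such a way that no vertex receives more than $11$ edges. The pair $(a,\Gamma)$ is admissible. Consider any admissible pair $(x,F)$ with $|F|$ as small as possible.

No $e\in F$ has $x_e\in\{0,1\}$, since such an edge could be deleted from $F$. No $u\in V(F)$ lies on fewer than $12$ edges of $F$. Indeed nothing has yet been assigned to $u$, so these edges could be deleted from $F$ and assigned to $u$. If $F$ were nonempty, Lemma \ref{crucial} would give an admissible pair $(x',F)$ violating the first of these two conclusions. Hence $F=\emptyset$.

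By Lemma \ref{TU}, $x$ has a rounding $b$. It is also a rounding of $a$, since $0<a_e<1$ on $\Gamma$ and $x$ has the same line sums as $a$. The matrix $b-x$ is supported on the assigned edges. Its entries have modulus at most $1$ and its absolute line sums are at most $2N$. Write $b-x=r'+r''$, where $r'$ is carried by the edges assigned to rows and $r''$ by those assigned to columns. Then
$$\|r'\|_\infty,\ \|r''\|_1\le11,\qquad\|r'\|_1,\ \|r''\|_\infty\le2N.$$
By \eqref{schur}, $\|b-x\|_2\le2\sqrt{22N}$. Together with \eqref{posdef} this completes the proof.
\end{proof}

\begin{thm}\label{rounding}
Let $N\in\mathbb N$, and let $A$ be a finite or infinite nonnegative matrix whose line sums are integers not exceeding $N$. Then $A$ has a rounding $B$ with $\|A-B\|_2\le16\sqrt N$.
\end{thm}

\begin{proof}
Let $c=2\sqrt{10}+2\sqrt{22}<15.75$. Only the infinite case remains. Take $A'$ from Lemma \ref{locfin} with $\epsilon=1/4$. Round the $n\times n$ corner of $A'$ by Proposition \ref{finite}, extend the result by zeros, and let $B$ be an entrywise limit along a subsequence. Then $\|A'-B\|_2\le c\sqrt N$. The support of each line of $A'$ is finite, so it is eventually inside the corner, and $B$ has the same line sums as $A'$. Thus $B$ is a rounding of $A'$, and hence of $A$. Finally $\|A-A'\|_2\le1/4$ by \eqref{schur}.
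\end{proof}

We turn to lower estimates. The obstruction is the one found by Isbell \cite{Isb}, namely mass spread over very small entries. For an infinite doubly stochastic matrix $A$ put
$$\kappa(A)=\lim_{\delta\to0}\ \sup_j\sum_{i:\,a_{ij}<\delta}a_{ij}.$$
This concerns the columns of $A$; the corresponding quantity for the rows is $\kappa(A^t)$.

\begin{lem}\label{lower}
If $B$ is a convex combination of $N$ permutation matrices, then
$$\|A-B\|_E\ge\max\big(\kappa(A)\alpha_N,\ \kappa(A^t)\beta_N\big).$$
\end{lem}

\begin{proof}
Let $0<c<\kappa(A)$ and $0<\delta<c/N$. As each column is summable, infinitely many $j$ satisfy $\sum_{i:\,a_{ij}<\delta}a_{ij}>c$. Let $S_j$ be the support of the $j$th column of $B$. Then $|S_j|\le N$, so for these $j$ we have
$$\sum_{i\in S_j}a_{ij}\le1-c+N\delta.$$
Each $i$ belongs to at most $N$ of the sets $S_j$, and all lines of $A$ are summable. We can therefore select $j_1<j_2<\cdots$ from these indices so that the sets $S_{j_k}$ are disjoint and
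$$\sum_{k\ne l}\ \sum_{i\in S_{j_k}}a_{ij_l}<\delta.$$

Let $U$ be the matrix sending the $k$th unit vector to the $j_k$th, and let $(L\eta)_k=\sum_{i\in S_{j_k}}\eta_i$. Then $LBU=I$. Hence $L(B-A)U=\Delta-W$, where $\Delta$ is diagonal with entries in $[c-N\delta,1]$ and $W\ge0$ has total sum less than $\delta$. So
\begin{equation}\label{factor}
(N^{-1}\sigma_NL)(B-A)U=N^{-1}\sigma_N(\Delta-W).
\end{equation}
Both $N^{-1}\sigma_NL$ and $U$ are doubly substochastic, and hence contractions on $E$. It follows that $\|A-B\|_E\ge(c-N\delta)\alpha_N-\delta$. Letting $\delta\to0$ and $c\to\kappa(A)$ gives the first estimate. For the second, carry out the construction for $A^t$ and $B^t$ and transpose \eqref{factor}. Its right side becomes $(\Delta-W^t)\sigma_{1/N}$, whose norm is at least $(c-N\delta)\beta_N-\delta$.
\end{proof}

\section{The main results}

We begin with the dimension-free form of Birkhoff's theorem.

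\begin{thm}\label{Main1}
Let $A$ be a finite or infinite doubly stochastic matrix.

(i) For every $N\in\mathbb N$ there are permutation matrices $P_1,\dots,P_N$, vanishing wherever $A$ does, such that
$$\Big\|A-\frac1N\sum_{k=1}^NP_k\Big\|_2\le\frac{16}{\sqrt N}.$$

(ii) There is a sequence $(P_k)_{k=1}^\infty$ of permutation matrices, vanishing wherever $A$ does, such that
$$\Big\|A-\frac1N\sum_{k=m+1}^{m+N}P_k\Big\|_2\le\frac{400}{\sqrt N},\qquad m\ge0,\ N\ge1.$$
\end{thm}

\begin{proof}
(i) Apply Theorem \ref{rounding} to $NA$. The resulting matrix $B$ has nonnegative integer entries and all line sums equal to $N$, so it is a sum of $N$ permutation matrices. This last fact is K\"onig's theorem. It also follows by induction on $N$, since any rounding of $B/N$ is a permutation matrix $P\le B$.

(ii) Call the sets $\mathbb N\cap[j2^r,(j+1)2^r)$, for $j\ge1$ and $r\ge0$, dyadic intervals. To each dyadic interval $J$ we attach a nonnegative integer matrix $B_J$ which vanishes wherever $A$ does, has all line sums equal to $|J|$, and satisfies
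\begin{equation}\label{dyadic}
\big\|B_J-|J|A\big\|_2\le55\sqrt{|J|}.
\end{equation}
For the maximal intervals, those with $j=1$, we round $|J|A$ by Theorem \ref{rounding}. Suppose $B_J$ has been chosen, $|J|=2n$, and $J',J''$ are the halves of $J$. Let $B_{J'}$ be the rounding of $\frac12B_J$ given by Theorem \ref{rounding}, and let $B_{J''}=B_J-B_{J'}$. Both matrices are nonnegative and lie within $16\sqrt n$ of $\frac12B_J$. They satisfy \eqref{dyadic} because $16+55/\sqrt2<55$.

Each $P_k=B_{\{k\}}$ is a permutation matrix, and $B_J=\sum_{k\in J}P_k$. An interval of $N$ positive integers is a disjoint union of dyadic intervals, at most two of each length. Adding the estimates \eqref{dyadic} gives a total error of at most $110(1-2^{-1/2})^{-1}\sqrt N<400\sqrt N$.
\end{proof}

In the language of graphs, rounding $N/d$ times the biadjacency matrix shows the following. For every $N\le d$, a $d$-regular bipartite graph has an exactly $N$-regular spanning subgraph whose normalized adjacency operator is within $16/\sqrt N$ of its own.

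We can now decide membership in $\mathcal P_E$.

\begin{thm}\label{Main2}
Let $E$ be a fully symmetric Banach sequence space and $A$ an infinite doubly stochastic matrix. Then $A\in\mathcal P_E$ if and only if both of the following hold:

(a) $p_E>1$ or $\kappa(A)=0$;

(b) $q_E<\infty$ or $\kappa(A^t)=0$.

\noindent In that case the Ces\`aro means of the sequence in Theorem \ref{Main1}(ii), which does not depend on $E$, converge to $A$ in the operator norm of $E$.
\end{thm}

\begin{proof}
If $p_E=1$, then $\alpha_N=1$ for all $N$, and by Lemma \ref{lower} the distance from $A$ to $\mathcal P$ is at least $\kappa(A)$. So (a) is necessary. The same reasoning applies to (b).

Assume (a) and (b). Let $B_N$ be the $N$th Ces\`aro mean and $R_N=A-B_N$. Then $\|R_N\|_1,\|R_N\|_\infty\le2$ and $\|R_N\|_2\to0$. Each column of $R_N$ has sum zero, so its $\ell_1$-norm is twice the sum of its positive entries. A column of $A$ has at most $1/\delta$ entries which are at least $\delta$. Hence
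$$\|R_N\|_1\le\frac2\delta\|R_N\|_2+2\sup_j\sum_{i:\,a_{ij}<\delta}a_{ij},\qquad\delta>0.$$
Thus $\kappa(A)=0$ implies $\|R_N\|_1\to0$. Likewise $\kappa(A^t)=0$ implies $\|R_N\|_\infty\to0$.

There are four cases. If $p_E>1$ and $q_E<\infty$, then $\|R_N\|_E\to0$ by Lemma \ref{boyd}. If $\kappa(A)=0$ and $q_E<\infty$, then Lemma \ref{lines} gives $\limsup_N\|R_N\|_E\le2\beta_m$ for every $m$, and $\beta_m\to0$. If $p_E>1$ and $\kappa(A^t)=0$, we argue in the same way with $\alpha_m$. If $\kappa(A)=\kappa(A^t)=0$, then $\|R_N\|_E\le\max(\|R_N\|_1,\|R_N\|_\infty)\to0$.
\end{proof}

\begin{thm}\label{Main3}
For a fully symmetric Banach sequence space $E$ the following are equivalent:

(i) $p_E>1$ and $q_E<\infty$;

(ii) $\mathcal P_E$ contains every doubly stochastic matrix;

(iii) $\mathcal P_E$ is exactly the set of doubly substochastic matrices.

\noindent When they hold, every matrix $T$ with $\|T\|_1,\|T\|_\infty\le1$ is a limit, in the operator norm of $E$, of convex combinations of signed permutation matrices.
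\end{thm}

\begin{proof}
Let $A_0$ be the direct sum over $n\in\mathbb N$ of the $n\times n$ matrices with all entries $1/n$. Then $\kappa(A_0)=\kappa(A_0^t)=1$. So (i) and (ii) are equivalent by Theorem \ref{Main2}. Clearly (iii) implies (ii).

Assume (i) and (ii). Since $E\subset c_0$, an operator in $\mathcal P_E$ is given by the entrywise limit of the approximating matrices, and this limit is doubly substochastic. Conversely let $A$ be doubly substochastic and $m\ge2$. Let $r_i,c_j\in[1/m,1]$ be the amounts by which the row and column sums of $(1-1/m)A$ fall short of $1$. The map
$$(x,y)\mapsto(r-m^{-1}\sigma_my,\ c-m^{-1}\sigma_mx)$$
is a strict contraction of $[0,1]^{\mathbb N}\times[0,1]^{\mathbb N}$ into itself for the uniform metric. If $(x,y)$ is its fixed point, then
$$(1-1/m)A+\diag(x)\,\sigma_{1/m}+m^{-1}\sigma_m\diag(y)$$
is doubly stochastic. Its distance from $A$ is at most $1/m+\beta_m+\alpha_m$, which tends to $0$. This proves (iii).

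For the last assertion write $T=T_+-T_-$ entrywise and let $L\xi=(\xi,-\xi)$. Then
$$T=\tfrac12L^t\begin{pmatrix}T_+&T_-\\ T_-&T_+\end{pmatrix}L,$$
and the middle factor is doubly substochastic on two copies of $\mathbb N$. By (iii) we need only consider $\frac12L^tPL$ for a permutation matrix $P$ with blocks $P_{kl}$. We have $L^tPL=P_{11}-P_{12}-P_{21}+P_{22}$. The nonzero entries of the four blocks form a $2$-regular bipartite multigraph with signed edges. Splitting it into two perfect matchings writes $L^tPL$ as a sum of two signed permutation matrices.
\end{proof}

Taking $E=\ell_2$, we see that the $C^*$-algebra generated by the permutation matrices contains every matrix which is bounded on both $\ell_1$ and $\ell_\infty$.

To measure the speed of approximation, let
$$\rho_N(E)=\sup_A\ \inf_{P_1,\dots,P_N}\Big\|A-\frac1N\sum_{k=1}^NP_k\Big\|_E,$$
where $A$ ranges over the doubly stochastic matrices and the $P_k$ over the permutation matrices.

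\begin{thm}\label{Main4}
For every fully symmetric Banach sequence space $E$ we have $\rho_N(E)=N^{-\theta_E+o(1)}$. If $1\le p\le\infty$ and $\theta=\min(1/p,1-1/p)$, then
$$N^{-\theta}\le\rho_N(\ell_p)\le16N^{-\theta}.$$
\end{thm}

\begin{proof}
Lemma \ref{lower}, applied to the matrix $A_0$ above, gives $\rho_N(E)\ge\max(\alpha_N,\beta_N)$. For $\ell_p$ this maximum is $N^{-\theta}$. If $\theta_E=0$, the upper estimate $\rho_N(E)\le2$ suffices. Otherwise we combine Theorem \ref{Main1}(i) with Lemma \ref{boyd}. For $\ell_p$ we use the Riesz--Thorin theorem instead, which gives the bound $2^{1-2\theta}(16/\sqrt N)^{2\theta}$.
\end{proof}

It remains to identify the meaning of \eqref{KSZcond} for operators.

\begin{thm}\label{Main5}
Let $E$ be a fully symmetric Banach sequence space with a Fatou norm, not contained in $\ell_1$. The closure of $\mathcal P$ in the strong operator topology of $E$ contains every doubly stochastic matrix if and only if \eqref{KSZcond} holds for every $\xi\in E$.
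\end{thm}

\begin{proof}
Suppose \eqref{KSZcond} holds throughout $E$. We must approximate a doubly stochastic matrix $A$ on finitely many vectors. If $w$ is the sum of their moduli, each of them can be approximated in $E$ by linear combinations of the vectors $w\chi_S$, with $S$ in a common finite partition of $\mathbb N$. So it suffices to treat nonnegative vectors $\xi^1,\dots,\xi^n$ with disjoint supports. By Lemma \ref{locfin} we may assume that $A$ is locally finite.

The rows, together with the sets $\{i\}\times\{j:\ \xi^l_j>t\}$ for $i\in\mathbb N$, $l\le n$ and $t>0$, form a laminar family. So do the columns. Apply Lemma \ref{TU} to the corners of $NA$ and take an entrywise limit. We obtain a rounding $B$ of $NA$ such that
$$\Big|\sum_{j:\,\xi^l_j>t}(b_{ij}-Na_{ij})\Big|\le1\qquad\text{for all }i,l,t.$$
Fix $\xi=\xi^l$ and put $C=B+NA$. Define $R$ by running through each row of $C$ in order of decreasing $\xi_j$ and retaining the first unit of mass. Then
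$$|((B-NA)\xi)_i|\le\int_0^\infty\min\Big(1,\sum_{j:\,\xi_j>t}c_{ij}\Big)\,dt=(R\xi)_i.$$
Since $\|R\|_\infty\le1$ and $\|R\|_1\le2N$, Lemma \ref{lines} gives
$$\|(A-B/N)\xi\|_E\le N^{-1}\|\sigma_{2N}\xi\|_E.$$
The right side tends to $0$, and $B/N\in\mathcal P$.

Now assume the approximation statement. If $E\not\subset c_0$, then $E$ is $\ell_\infty$ with an equivalent norm and \eqref{KSZcond} is obvious. So let $E\subset c_0$, $\xi\in E$ and $\eta\in\Omega(\xi)$. The operator taking $\xi$ to $\eta$ in the Calder\'on--Mitjagin theorem acts on $c_0$ as a matrix. Its entrywise modulus $A$ is doubly substochastic, and $|\eta|\le A|\xi|$. If $r$ and $c$ are the sequences of row and column sums of $A$, the matrix
$$\begin{pmatrix}A&I-\diag(r)\\ I-\diag(c)&A^t\end{pmatrix}$$
is doubly stochastic. Approximating it on $(|\xi|,0)$ and keeping the first component shows that $A|\xi|\in\mathcal Q_E(\xi)$. As $\mathcal Q_E(\xi)$ is invariant under diagonal contractions, $\eta\in\mathcal Q_E(\xi)$. Thus $\Omega(\xi)=\mathcal Q_E(\xi)$, and \eqref{KSZcond} follows from the theorem of \cite{KSZ} quoted in the introduction.
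\end{proof}

\section{Continuous and noncommutative analogs}\label{analog}

A positive operator $T$ on $L_1(0,1)$ is {\it doubly stochastic} if $T1=1$ and $T$ preserves integrals. The place of the permutation matrices is taken by the operators $U_\omega f=f\circ\omega$, where $\omega$ is a measure-preserving map of $(0,1)$. Brown \cite{Bro} proved that their convex hull is dense in the doubly stochastic operators for the strong operator topology of $L_2$. Kim \cite{Kim} studied norm approximation for special classes of operators. Since Theorem \ref{Main1} is independent of the dimension, one might expect norm density in general. It fails even for the norm from $L_\infty$ to $L_1$.

The example is built from iterated $\mathbb Z_2$-covers of graphs, similar to those in \cite{AGS}, and is tested by a Riesz product.

\begin{thm}\label{cont}
There is a doubly stochastic operator $T$ on $(0,1)$ such that
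$$\|T-S\|_{L_\infty\to L_1}\ge3/8$$
for every convex combination $S$ of the operators $U_\omega$. Consequently $\|T-S\|_{E\to E}\ge3/8$ for every fully symmetric Banach function space $E$ on $(0,1)$.
\end{thm}

\begin{proof}
The second assertion follows from the first, because
$$\|f\|_1\|1\|_E\le\|f\|_E\le\|f\|_\infty\|1\|_E.$$

We define finite sets $X_n,\Gamma_n$ and maps $l,r:\Gamma_n\to X_n$ by induction. Let $X_0$ and $\Gamma_0$ be singletons. Let $Z_n$ be the set of all subsets of $\Gamma_n$, and put
$$X_{n+1}=X_n\times Z_n,\qquad\Gamma_{n+1}=\Gamma_n\times Z_n\times\{0,1\},$$
$$l(e,z,i)=(l(e),z),\qquad r(e,z,i)=(r(e),z\,\triangle\,\{e\}).$$
Give $X=\prod_{n\ge0}Z_n$ and $\Gamma=\prod_{n\ge0}(Z_n\times\{0,1\})$ the products of the uniform measures. As a measure space $X$ is isomorphic to $(0,1)$, so we may work on $X$. For $x\in X$ we write $x_n\in Z_n$ for its $n$th coordinate and $x|n\in X_n$ for its initial segment. Similarly $\gamma|n\in\Gamma_n$ for $\gamma\in\Gamma$.

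The maps $l,r$ induce continuous maps $\Gamma\to X$. They preserve measure, since $z\mapsto z\,\triangle\,\{e\}$ is a bijection of $Z_n$. Write $\gamma=(x,\iota)$, where $x=l(\gamma)$ and $\iota$ is the sequence of binary coordinates. The operator
$$Tf(x)=\int f(r(x,\iota))\,d\iota$$
is doubly stochastic. By construction
\begin{equation}\label{flip}
l(\gamma)_n\,\triangle\,r(\gamma)_n=\{\gamma|n\}.
\end{equation}
So $\gamma\mapsto(l(\gamma),r(\gamma))$ is a homeomorphism of $\Gamma$ onto a compact set $\Lambda\subset X\times X$. Let $\pi$ be the image measure on $\Lambda$.

Let $S$ be a convex combination of operators $U_\omega$, with each $\omega$ Borel. Then $\int g\,Sf=\int g(x)f(y)\,d\nu(x,y)$ for a probability measure $\nu$ carried by the graphs of these maps. For each $x$ there is at most one $\iota$ with $r(x,\iota)=\omega(x)$, so these graphs are $\pi$-null. The measure $\lambda=\pi-\nu$ therefore satisfies
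$$|\lambda|(\Lambda)\ge1,\qquad|\lambda|(X^2\setminus\Lambda)\le1,$$
and $\int g\,(T-S)f=\int g(x)f(y)\,d\lambda(x,y)$.

Let $h:\Gamma_m\to[-1,1]$ and $n\ge m$. We regard $h$ also as a function on $\Gamma_n$ and on $\Lambda$. Choose independent random signs $a_u,b_u$ $(u\in X_n)$ and $c_e$ $(e\in\Gamma_n)$, with $\mathbb Ea_u=\mathbb Eb_u=0$ and $\mathbb Ec_e=h(e)/2$. Put $s_e=a_{l(e)}b_{r(e)}c_e$ and
$$g(x)=a_{x|n}\prod_{e\in x_n}s_e,\qquad f(y)=b_{y|n}\prod_{e\in y_n}s_e.$$
These functions have modulus one. So $k_n(x,y)=\mathbb E\,g(x)f(y)$ satisfies $|k_n|\le1$ and
$$\int k_n\,d\lambda\le\|T-S\|_{L_\infty\to L_1}.$$

With $\Delta=x_n\,\triangle\,y_n$ we have
$$k_n(x,y)=\mathbb E\Big(a_{x|n}b_{y|n}\prod_{e\in\Delta}a_{l(e)}b_{r(e)}\Big)\prod_{e\in\Delta}\frac{h(e)}2.$$
If $|\Delta|$ is even this is $0$, because an odd number of factors $a_u$ occur. If $|\Delta|\ge3$ its modulus is at most $1/8$. If $\Delta=\{e\}$, it equals $h(e)/2$ when $l(e)=x|n$ and $r(e)=y|n$, and it is $0$ otherwise.

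By \eqref{flip}, $k_n=h/2$ on $\Lambda$. If $(x,y)\notin\Lambda$, then for large $n$ no $e\in\Gamma_n$ has $l(e)=x|n$ and $r(e)=y|n$, since $\Lambda$ is closed. Hence $\limsup_n|k_n|\le1/8$ off $\Lambda$. Letting $n\to\infty$ and using Fatou's lemma, we obtain
$$\|T-S\|_{L_\infty\to L_1}\ge\frac12\int_\Lambda h\,d\lambda-\frac18.$$
As $m$ varies, the functions $h$ are dense in the unit ball of $C(\Lambda)$. The supremum of the right side is therefore $\frac12|\lambda|(\Lambda)-\frac18\ge\frac38$.
\end{proof}

For the ideal $\mathcal S_E$ of compact operators associated with a fully symmetric sequence space, the norm theorem fails for a simpler reason, which is presumably folklore. The projection $\mathcal D$ onto the diagonal is the mean of the conjugations by random diagonal sign matrices. Let $\Psi(T)=\sum_{k=1}^NA_kTB_k$ with bounded operators $A_k,B_k$, and put $\psi_{ij}=\sum_k(A_k)_{ii}(B_k)_{jj}$. Testing on matrix units gives $|\psi_{ij}-\delta_{ij}|\le\|\Psi-\mathcal D\|_{\mathcal S_E\to\mathcal S_E}$. The vectors $((B_k)_{jj})_{k\le N}$ form a bounded set in a finite-dimensional space, so $|\psi_{ii}-\psi_{ij}|$ is arbitrarily small for suitable $i\ne j$. Hence $\|\Psi-\mathcal D\|_{\mathcal S_E\to\mathcal S_E}\ge1/2$.

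\end{document}
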